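\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\des}{{\rm des}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\rR}{{\mathcal R}}

\begin{document}
\title[Stack sorting and real-rootedness]
{Stack sorting, interlacing and real-rootedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ona conjectured that the descent polynomial of the $t$-stack
sortable permutations of $\{1,2,\dots,n\}$ has only real roots.
This was known for $t \in \{1,2,n-2,n-1\}$. This paper proves the
conjecture for $t=n-3$ and, for each fixed $j$, for $t=n-j$ and
all but finitely many $n$. The proofs adapt an interlacing
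argument of Athanasiadis and Tzanaki. The main tool is a general
theorem on perturbations of Eulerian polynomials which preserve
real-rootedness.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Eulerian polynomial $A_n(x)=\sum_{w \in \fS_n} x^{\des(w)}$,
which counts the permutations of $\{1,2,\dots,n\}$ by descents,
is the basic example of a real-rooted polynomial in combinatorics.
Many natural subsets of $\fS_n$ appear to have real-rooted descent
polynomials as well~\cite{Bra15}. Proofs usually rely on a closed
formula, or on a recurrence which respects the subset. This paper
concerns a well known family for which neither is readily
available.

West's stack sorting operator $s$~\cite{We90} acts on words with
distinct positive integer letters. It fixes the empty word and is
defined otherwise by
\[ s(LcR) \ = \ s(L)\,s(R)\,c , \]
where $c$ is the largest letter of $LcR$. A permutation
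$w \in \fS_n$ is \emph{$t$-stack sortable} if $s^t(w)$ is
increasing. We write $W_{n,t}(x)$ for the sum of $x^{\des(w)}$
over these permutations. Thus $W_{n,1}(x)$ is a Narayana
polynomial and $W_{n,n-1}(x)=A_n(x)$.

B\'ona~\cite{Bo02} showed that $W_{n,t}(x)$ is symmetric and
unimodal, and Br\"and\'en~\cite{Bra08} that it is
$\gamma$-positive. The following stronger statement goes back
to~\cite{Bo02}; see also~\cite{Bra06}.

\begin{conjecture}[B\'ona] \label{conj:bona}
The polynomial $W_{n,t}(x)$ is real-rooted for all
$1 \le t \le n-1$.
\end{conjecture}

The cases $t=1$ and $t=n-1$ are classical. As far as we know, the
only other ones that have been settled are the following.

\begin{theorem}[\cite{Bra06}] \label{thm:known}
Conjecture~\ref{conj:bona} holds for $t=2$ and for $t=n-2$.
\end{theorem}

The first case rests on a product formula for the
coefficients~\cite{JS98}, and the second on the identity
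$W_{n,n-2}(x)=A_n(x)-xA_{n-2}(x)$. Zhang~\cite{Zh15} gave another
proof for $t=n-2$, using the interlacing methods of Savage and
Visontai~\cite{SV15}. The $t$-stack sortable permutations have
been described for $t=n-3$ by West~\cite{We90} and for $t=n-4$ by
Claesson, Dukes and Steingr\'imsson~\cite{CDS10}, but these
descriptions quickly become complicated. They also form a union
of fibers of $s$. However, a recent example reported
in~\cite[Proposition~9.1]{De26} shows that the descent polynomial
of a single fiber need not be real-rooted.

Our first result settles the next case of the conjecture.

\begin{theorem} \label{thm:three}
For every $n \ge 4$, the polynomial
\begin{equation} \label{eq:three}
W_{n,n-3}(x) \ = \ A_n(x) - \frac{5}{2}\, x A_{n-2}(x)
- \Big( n - \frac{3}{2} \Big) x(1+x) A_{n-3}(x)
\end{equation}
is real-rooted.
\end{theorem}

Our second result treats every diagonal $t=n-j$, up to finitely
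many values of $n$. It needs no formula for $W_{n,n-j}(x)$.

\begin{theorem} \label{thm:diagonal}
For every positive integer $j$ there exists $n_0(j)$ such that
$W_{n,n-j}(x)$ is real-rooted for all $n \ge n_0(j)$. Moreover,
for such $n$, every convex combination of
$W_{n,n-1}(x),\dots,W_{n,n-j}(x)$ is real-rooted.
\end{theorem}

In particular, these polynomials have log-concave coefficients.
We do not prove Conjecture~\ref{conj:bona} in full. The numbers
$n_0(j)$ come from a compactness argument, and we obtain nothing
for fixed $t \ge 3$ and large $n$.

The method comes from the work of Athanasiadis and
Tzanaki~\cite{AT21} on symmetric decompositions of
$h$-polynomials of triangulations. They apply a universal
recurrence to a combination of interlacing polynomials and change
the order of summation. The new coefficients are linear
polynomials, built from partial sums of the old ones. They form an
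interlacing sequence in the reverse order, and this forces
real-rootedness. We iterate this step, so that the coefficients
become polynomials of any prescribed degree, and show that their
interlacing survives perturbation. The exact statement
(Theorem~\ref{thm:main}) does not involve stack sorting and is
deferred to Section~\ref{sec:main}.

Section~\ref{sec:pre} collects background on interlacing and on
refined Eulerian polynomials. Section~\ref{sec:exp} describes the
expansions of $A_n(x)$ to be perturbed, and
Section~\ref{sec:main} proves the main theorem.
Section~\ref{sec:stack} shows that $(n-j)$-stack sortability is
decided by a bounded number of letters.
Theorems~\ref{thm:three} and~\ref{thm:diagonal} are proven in
Section~\ref{sec:apps}, and Section~\ref{sec:rem} lists some
questions.

\section{Preliminaries}
\label{sec:pre}

This section reviews the facts about polynomials and permutations
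on which our proofs rely.

\subsection{Polynomials}
Let $\rR$ be the set of nonzero real-rooted polynomials with
nonnegative coefficients. Let $f, g \in \rR$ have roots
$\alpha_1 \ge \alpha_2 \ge \cdots$ and
$\beta_1 \ge \beta_2 \ge \cdots$, respectively. We say that $f$
\emph{interlaces} $g$, and write $f \preceq g$, if
$\deg(g)-\deg(f) \in \{0,1\}$ and
\[ \beta_1 \ \ge \ \alpha_1 \ \ge \ \beta_2 \ \ge \ \alpha_2
   \ \ge \ \cdots . \]
The interlacing is \emph{strict} if all these inequalities are. A
sequence $(f_0,\dots,f_m)$ in $\rR$ is \emph{interlacing} if
$f_i \preceq f_k$ for all $i<k$.

Part (a) of the next lemma is classical (see, for
instance,~\cite{Fi06}), part (b) is immediate from the definition
and part (c) is \cite[Lemma~7.8.3]{Bra15}.

\begin{lemma} \label{lem:basic}
Let all polynomials below belong to $\rR$.
\begin{itemize}
\item[{\rm (a)}]
We have $f \preceq g$ if and only if
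${\rm Im}\,(g(z)/f(z)) \ge 0$ whenever ${\rm Im}\,(z)>0$. In that
case $f(x)/g(x) = c + \sum_\xi c_\xi/(x-\xi)$ with
$c, c_\xi \ge 0$, where $\xi$ ranges over the distinct roots
of $g$.
\item[{\rm (b)}]
If $f_0 \preceq f_1 \preceq \cdots \preceq f_m$ and
$f_0 \preceq f_m$, then $(f_0,\dots,f_m)$ is interlacing.
\item[{\rm (c)}]
If $(f_m,\dots,f_0)$ and $(g_0,\dots,g_m)$ are interlacing, then
$\sum_{k=0}^m f_k g_k$ is real-rooted.
\end{itemize}
\end{lemma}

\subsection{Refined Eulerian polynomials}
For $0 \le k \le m$, define $p_{m,k}(x)$ by
\begin{equation} \label{eq:pdef}
\sum_{\ell \ge 0} \ell^k (\ell+1)^{m-k} x^\ell \ = \
\frac{p_{m,k}(x)}{(1-x)^{m+1}} .
\end{equation}
These are the polynomials attached to barycentric subdivision
in~\cite{AT21, BW08}. One has $p_{m,0}(x)=A_m(x)$ and, for
$m \ge 1$,
\begin{equation} \label{eq:prec}
p_{m,k}(x) \ = \ x \sum_{i=0}^{k-1} p_{m-1,i}(x) \, + \,
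\sum_{i=k}^{m-1} p_{m-1,i}(x) .
\end{equation}
The sequence $(p_{m,0},\dots,p_{m,m})$ is interlacing; see
\cite[Sections~3 and~5]{AT21} or~\cite{SV15}.

All words in this paper have distinct positive integer letters,
and subwords need not consist of consecutive letters. The next
lemma expands the descent polynomials of certain sets of words in
terms of the $p_{m,k}(x)$.

\begin{lemma} \label{lem:pattern}
For every $a \ge 1$ there is a constant $C_a$ with the following
property. Let $Z$ be a set of $m \ge a$ letters, let
$c \notin Z$ be a letter, and let $k$ be the number of elements
of $Z$ larger than $c$. Let $\tau$ be an ordering of the $a$
largest elements of $Z$. Then
\[ \sum_v x^{\des(vc)} \ = \ \sum_{|i-k| \le a} c_i\, p_{m,i}(x)
   \]
for some reals $c_i$ with $|c_i| \le C_a$, where $v$ ranges over
the orderings of $Z$ which contain $\tau$ as a subword.
\end{lemma}

\begin{proof}
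Consider the maps $\varphi: Z \to \{0,1,\dots,\ell\}$ such that
$\varphi(z)<\ell$ for all $z>c$. List $Z$ by increasing value of
$\varphi$, breaking ties in increasing order. An ordering $v$
results exactly when
\[ 0 \le \varphi(v_1) \le \cdots \le \varphi(v_m) \le \ell , \]
with strict inequalities at the descents of $vc$. There are
$\binom{\ell+m-\des(vc)}{m}$ such maps, and these numbers have
generating function $x^{\des(vc)}/(1-x)^{m+1}$.

Whether $v$ contains $\tau$ depends only on the restriction of
$\varphi$ to the letters of $\tau$. Setting
$\delta=\des(\tau c)$ and $k'=\max(k-a,0)$, we get
\[ \frac{\sum_v x^{\des(vc)}}{(1-x)^{m+1}} \ = \
   \sum_{\ell \ge 0} \binom{\ell+a-\delta}{a}
   \ell^{k'} (\ell+1)^{m-a-k'} x^\ell . \]
Since $0 \le \delta \le a$, the binomial coefficient is one of
$a+1$ fixed polynomials in $\ell$ of degree $a$. Expand it in the
basis $\ell^b(\ell+1)^{a-b}$, $0 \le b \le a$, and
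apply~(\ref{eq:pdef}).
\end{proof}

\section{Expansions of Eulerian polynomials}
\label{sec:exp}

This section expands $A_{m+r+1}(x)$ in terms of the $p_{m,k}(x)$
and determines the limits of the coefficients when $r$ is fixed
and $m$ grows.

Given polynomials $f_0,\dots,f_m$, set
\begin{equation} \label{eq:q}
q_i(x) \ = \ \sum_{k=0}^i f_k(x) \, + \,
x \sum_{k=i+1}^m f_k(x)
\end{equation}
for $-1 \le i \le m$. As in the proof of
\cite[Lemma~4.2]{AT21}, applying~(\ref{eq:prec}) and changing the
order of summation gives
\begin{equation} \label{eq:transpose}
\sum_{k=0}^m f_k(x)\, p_{m,k}(x) \ = \
\sum_{i=0}^{m-1} q_i(x)\, p_{m-1,i}(x) .
\end{equation}
Accordingly, define $\lambda^{(r)}_{m,k}(x)$ for $0 \le k \le m$
by $\lambda^{(0)}_{m,k}(x)=1$ and
\[ \lambda^{(r+1)}_{m,i}(x) \ = \
   \sum_{k=0}^i \lambda^{(r)}_{m+1,k}(x) \, + \,
   x \sum_{k=i+1}^{m+1} \lambda^{(r)}_{m+1,k}(x) . \]
Their continuous analogues are defined for $0 \le y \le 1$ by
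$E_0(y,x)=1$ and
\[ E_{r+1}(y,x) \ = \ \int_0^y E_r(z,x)\, dz \, + \,
   x \int_y^1 E_r(z,x)\, dz . \]

\begin{proposition} \label{prop:lambda}
Let $r \ge 0$.
\begin{itemize}
\item[{\rm (a)}]
We have $A_{m+r+1}(x) = \sum_{k=0}^m \lambda^{(r)}_{m,k}(x)\,
p_{m,k}(x)$.
\item[{\rm (b)}]
The polynomial $\lambda^{(r)}_{m,k}(x)$ has degree $r$, constant
term $\binom{k+r}{r}$ and leading coefficient $\binom{m-k+r}{r}$.
\item[{\rm (c)}]
As $m \to \infty$, the coefficients of
$m^{-r}\lambda^{(r)}_{m,k}(x) - E_r(k/m,x)$ tend to zero,
uniformly in $k$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=0$, part (a) is the case $k=0$
of~(\ref{eq:prec}), and the other parts are trivial. The
inductive step is Equation~(\ref{eq:transpose}) for (a), and the
identity $\sum_{k=0}^i \binom{k+r}{r} = \binom{i+r+1}{r+1}$ for
(b). For (c) it is the uniform convergence of Riemann sums of
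polynomials on $[0,1]$.
\end{proof}

The $E_r(y,x)$ are normalized Euler--Frobenius polynomials; see,
for instance,~\cite{Ja13}. We include a proof of the classical
properties that we need.

\begin{lemma} \label{lem:EF}
Let $r \ge 1$.
\begin{itemize}
\item[{\rm (a)}]
For $0<y<1$, the polynomial $E_r(y,x)$ in $x$ has degree $r$,
positive coefficients and only real roots, and it strictly
interlaces $E_{r+1}(y,x)$.
\item[{\rm (b)}]
We have $r!\,E_r(0,x)=xA_r(x)$ and $r!\,E_r(1,x)=A_r(x)$, and
$A_r(x)$ strictly interlaces $A_{r+1}(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The degree and the positivity are clear from the definition.
Termwise integration shows by induction that
\[ r!\, E_r(y,x) \ = \ (1-x)^{r+1} \sum_{\ell \ge 0}
   (\ell+y)^r x^\ell . \]
This gives the formulas in (b), as well as the recurrence
\[ (r+1) E_{r+1} \ = \ \big( y+(r+1-y)x \big) E_r \, + \,
   x(1-x) \frac{\partial E_r}{\partial x} . \]
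Let $0<y \le 1$ and assume inductively that $E_r$ has only simple
negative roots. The values of $E_{r+1}$ at these roots alternate
in sign, and the value at the largest one is negative. Moreover,
$E_{r+1}$ has positive coefficients and degree one more than
$E_r$. Hence it has only simple negative roots, and they are
strictly interlaced by those of $E_r$.
\end{proof}

\section{The main theorem}
\label{sec:main}

This section shows that the coefficients in
Proposition~\ref{prop:lambda}~(a) can be changed by a small
proportion of their size without losing real-rootedness, provided
that their two extreme terms are left alone.

\begin{theorem} \label{thm:main}
For every integer $r \ge 2$ there exists $\varepsilon>0$ with the
following property. Let $m \ge 1/\varepsilon$, and let
$g_0(x),\dots,g_m(x)$ be real linear combinations of
$x, x^2,\dots,x^{r-1}$ whose coefficients have absolute value at
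most $\varepsilon m^r$. Then
\[ A_{m+r+1}(x) \, + \, \sum_{k=0}^m g_k(x)\, p_{m,k}(x) \]
is real-rooted.
\end{theorem}

Consecutive polynomials $\lambda^{(r)}_{m,k}(x)$ differ by
$o(m^r)$, so such a perturbation can destroy their interlacing.
The following lemma shows how one more application
of~(\ref{eq:transpose}) restores it.

\begin{lemma} \label{lem:local}
Let $f_0,\dots,f_m$ be polynomials, where $m \ge 1$, and define
the $q_i$ by~{\rm (\ref{eq:q})}. Suppose that $f_k, q_k \in \rR$
and $f_k \preceq q_k$ for all $0 \le k \le m$. Then
$\sum_{k=0}^m f_k\, p_{m,k}$ is real-rooted.
\end{lemma}

\begin{proof}
We have $q_{-1}=xq_m \in \rR$ and $q_{k-1}=q_k+(x-1)f_k$ for
$0 \le k \le m$. By Lemma~\ref{lem:basic}~(a),
\[ \frac{q_{k-1}(x)}{q_k(x)} \ = \ 1 + c(x-1) + \sum_\xi c_\xi
   \left( 1 - \frac{1-\xi}{x-\xi} \right) \]
with $c, c_\xi \ge 0$ and $\xi \le 0$. Every summand has
nonnegative imaginary part on the upper half-plane. Therefore
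$q_k \preceq q_{k-1}$. Since also $q_m \preceq xq_m=q_{-1}$, the
sequence $(q_m,\dots,q_0,q_{-1})$ is interlacing by
Lemma~\ref{lem:basic}~(b). The result now follows from
Equation~(\ref{eq:transpose}) and Lemma~\ref{lem:basic}~(c).
\end{proof}

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:main}}.
Set $f_k=\lambda^{(r)}_{m,k}+g_k$, so that the polynomial in
question is $\sum_k f_k\, p_{m,k}$, and define the $q_k$
by~(\ref{eq:q}).

Suppose that no $\varepsilon$ works. Then there is a sequence of
counterexamples in which $m \to \infty$ and the coefficients of
the $g_k$ are $o(m^r)$, uniformly in $k$. By
Lemma~\ref{lem:local}, each counterexample has an index $k$ for
which the statement
\begin{equation} \label{eq:goal}
f_k, q_k \in \rR \quad \text{and} \quad f_k \preceq q_k
\end{equation}
fails. After passing to a subsequence, we may assume that $k/m$
converges to some $y \in [0,1]$. By
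Proposition~\ref{prop:lambda}~(c) and convergence of Riemann
sums,
\begin{equation} \label{eq:limits}
m^{-r} f_k(x) \to E_r(y,x), \qquad
m^{-r-1} q_k(x) \to E_{r+1}(y,x) .
\end{equation}

We also need exact information on the extreme coefficients. Let
$f^*$ be the coefficient of $x^r$ in $f_k$, and let $q^*$ be that
of $x^{r+1}$ in $q_k$. The $g_i$ contribute neither to these nor
to the constant terms. Hence
Proposition~\ref{prop:lambda}~(b) shows that $f_k(0)$, $q_k(0)$
and $f^*$ are positive, that $q^*$ is positive for $k<m$ and zero
for $k=m$, and that
\begin{equation} \label{eq:extreme}
q_k(0) \ \le \ (k+1) f_k(0), \qquad q^* \ \le \ (m-k) f^* .
\end{equation}
All other coefficients of $f_k$ and $q_k$ are positive for large
$m$, by~(\ref{eq:limits}) and Lemma~\ref{lem:EF}.

We show that~(\ref{eq:goal}) holds for large $m$, which is a
contradiction. We use the fact that near each simple real root of
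a limit in~(\ref{eq:limits}), the approximating polynomial
eventually has exactly one root, which must be real. We write
$u \asymp v$ if $u/v$ stays between two positive constants.

\smallskip
\emph{Case 1: $0<y<1$.} The two limits have degrees $r$ and $r+1$
and interlace strictly. So $f_k$ and $q_k$ eventually do too.

\smallskip
\emph{Case 2: $y=0$.} The limits are positive multiples of
$xA_r(x)$ and $xA_{r+1}(x)$. They have degrees $r$ and $r+1$ and
simple real roots. Thus $f_k$ and $q_k$ eventually have real
roots $\alpha_1>\cdots>\alpha_r$ and
$\beta_1>\cdots>\beta_{r+1}$, all negative. The roots $\alpha_1$
and $\beta_1$ tend to zero, and the others tend to the roots of
$A_r(x)$ and $A_{r+1}(x)$. By Lemma~\ref{lem:EF}~(b), only the
inequality $\beta_1 \ge \alpha_1$ remains to be checked. Taking
the product of the roots of each polynomial gives
\[ |\alpha_1| \asymp f_k(0)/m^r, \qquad
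   |\beta_1| \asymp q_k(0)/m^{r+1} . \]
By~(\ref{eq:extreme}), $|\beta_1/\alpha_1|=O((k+1)/m)$, which
tends to zero.

\smallskip
\emph{Case 3: $y=1$.} The limits are positive multiples of
$A_r(x)$ and $A_{r+1}(x)$. Hence $f_k$ has real roots
$\alpha_1>\cdots>\alpha_{r-1}$ tending to those of $A_r(x)$. Its
remaining root $\alpha_r$ must be real, and it tends to
$-\infty$. Similarly, $q_k$ has real roots
$\beta_1>\cdots>\beta_r$ tending to those of $A_{r+1}(x)$. If
$k<m$, it has one more root $\beta_{r+1}$, which tends to
$-\infty$. Only the inequality $\alpha_r \ge \beta_{r+1}$, for
$k<m$, remains to be checked. The products of the roots now give
\[ |\alpha_r| \asymp m^r/f^*, \qquad
   |\beta_{r+1}| \asymp m^{r+1}/q^* . \]
By~(\ref{eq:extreme}), $|\alpha_r/\beta_{r+1}|=O((m-k)/m)$, which
tends to zero.
\qed

\section{Permutations which are hard to sort}
\label{sec:stack}

Let $d(w)$ be the least $t$ for which $w$ is $t$-stack sortable.
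This section proves the following statement, which links stack
sorting to Theorem~\ref{thm:main}.

\begin{proposition} \label{prop:locality}
Let $j \ge 1$, $n \ge 5j+1$ and $n-j \le t \le n-1$. Write
$w \in \fS_n$ as $w=vu$, where $u$ has length $3j$.
\begin{itemize}
\item[{\rm (a)}]
Whether $d(w)>t$ depends only on $u$ and on the order in which
the $2j+1$ largest letters of $v$ appear.
\item[{\rm (b)}]
If $d(w)>t$, then some letter of $u$ other than the first is less
than $j$, and $1 \le \des(u) \le 3j-2$.
\end{itemize}
\end{proposition}

We first express $d(w)$ in terms of a simpler operator. Write a
word as $P=L_1c_1L_2c_2 \cdots L_hc_h$, where $c_1>\cdots>c_h$
are its right-to-left maxima, and set
\[ \partial P \ = \ s(L_1)\,s(L_2) \cdots s(L_h) . \]
Let $e(P)$ be the least $t$ for which $\partial^tP$ is empty. The
\emph{excess} of $P$ is $\ex(P)=|P|-e(P)$, where $|P|$ is the
length of $P$. For a letter $c$ of $w$, let $P_c(w)$ be the
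subword of letters which precede $c$ and are larger than $c$.

\begin{lemma} \label{lem:depth}
A permutation $w \in \fS_n$ has $d(w)>t$ if and only if
\begin{equation} \label{eq:witness}
n - |P_c(w)| + \ex(P_c(w)) \ < \ n-t
\end{equation}
for some letter $c$.
\end{lemma}

\begin{proof}
We claim that $P_c(s(w))=\partial P_c(w)$ for every word $w$. By
induction on the length, $s$ commutes with deletion of the
smallest letter. So we may assume that $c$ is the smallest letter
of $w$, and write $w=L_1c_1 \cdots L_hc_h\, c\, R$. We must show
that the letters preceding $c$ in $s(w)$ form the word
$s(L_1) \cdots s(L_h)$. This is trivial if $w=c$. Otherwise the
largest letter of $w$ is $c_1$ or lies in $R$. In both cases the
claim follows from the definition of $s$, by induction on the
length.

Now $s^t(w)$ is increasing exactly when all the words
$P_c(s^t(w))=\partial^tP_c(w)$ are empty. Hence
$d(w)=\max_c e(P_c(w))$, and the lemma follows.
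\end{proof}

To control the excess, we record only sets of letters. An
encoding of this kind, by ordered set partitions, was used by
Defant~\cite{De21} to study the average of $d(w)$.

A \emph{state} is a sequence $(C_1,\dots,C_b)$ of disjoint sets
of letters; empty sets are allowed and may be ignored. Its
\emph{leaders} are the maxima of the nonempty unions
$C_i \cup \cdots \cup C_b$. Suppose that the leaders
$c_1>\cdots>c_h$ lie in $C_{i_1},\dots,C_{i_h}$, so that
$i_1<\cdots<i_h$, and set $i_0=0$. The next state is
$(D_1,\dots,D_h)$, where
\[ D_l \ = \ (C_{i_{l-1}+1} \cup \cdots \cup C_{i_l})
   \smallsetminus \{c_l\} . \]
State $0$ of a word $P$ is the sequence of its letters, viewed as
singletons. States $1, 2,\dots$ are obtained by iteration.

The word $\partial^tP$ is a concatenation of orderings of the
sets of state $t$, each of which ends in its largest letter.
Indeed, if this holds for $t$, then the right-to-left maxima of
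$\partial^tP$ are the leaders of state $t$, and the words $L_l$
are orderings of the sets $D_l$. Each nonempty $s(L_l)$ ends in
its largest letter, so the statement holds for $t+1$.

Let $h_t$ be the number of leaders of state $t$. Thus $\partial$
deletes $h_t$ letters from $\partial^tP$. If $h_t \le 1$, then
state $t+1$ has at most one set, and so $h_{t+1} \le 1$. Let
$\rho=\rho(P)$ be the least $t$ with $h_t \le 1$. Then
\begin{equation} \label{eq:excess}
\ex(P) \ = \ \sum_{t<\rho} (h_t-1), \qquad
\sum_{t<\rho} h_t \ \le \ 2\,\ex(P) .
\end{equation}

\begin{lemma} \label{lem:delete}
Let $z$ be a letter of a word $P$. Suppose that more than $2j$
letters of $P$ are larger than $z$ and that more than $2j$
letters follow $z$. Let $P'$ be obtained from $P$ by deleting
$z$. If one of $\ex(P)$, $\ex(P')$ is at most $j$, then the two
are equal.
\end{lemma}

\begin{proof}
Erasing a letter which is not a leader does not change the
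leaders of a state, and it commutes with passing to the next
state. Hence, if $z$ is not a leader in states $0,\dots,t-1$ of
$P$, then state $t$ of $P'$ is state $t$ of $P$ with $z$ erased.

Call a letter \emph{high} if it is larger than $z$, and
\emph{late} if it follows $z$ in $P$. Call a state \emph{split}
if every set containing a high letter strictly precedes every set
containing a late letter. We make three observations.
\begin{itemize}
\item[(i)]
A state of $P$ in which $z$ is a leader is split. Indeed, the
high letters lie in sets preceding that of $z$. The late letters
do not, since only consecutive sets are ever merged.
\item[(ii)]
The state which follows a split state is split. Indeed, the last
set containing a high letter contains a leader, so it is not
merged with any later set.
\item[(iii)]
A split state which contains a high letter and a late letter has
at least two leaders. Indeed, its largest letter is high, while
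the maximum of its last nonempty set is not.
\end{itemize}

Choose $Q \in \{P,P'\}$ with $\ex(Q) \le j$ and let
$\rho=\rho(Q)$. By~(\ref{eq:excess}), at most $2j$ letters of $Q$
are missing from state $\rho$. So this state contains a high
letter and a late letter. It has at most one leader, and by (iii)
it is not split.

Suppose that $z$ is a leader in some state $t \le \rho$ of $P$.
By (i) and the first paragraph, state $t$ of $Q$ is split. By
(ii), so is state $\rho$, which is a contradiction. Therefore $P$
and $P'$ have the same leaders in states $0,\dots,\rho$,
and~(\ref{eq:excess}) gives $\ex(P)=\ex(P')$.
\end{proof}

\medskip
\noindent
\emph{Proof of Proposition~\ref{prop:locality}}.
Inequality~(\ref{eq:witness}) can only hold if $P_c(w)$ omits
fewer than $j$ letters of $w$. Call such a letter $c$ a
\emph{candidate}. The omitted letters are $c$, those smaller than
$c$ and those following $c$. Hence a candidate is less than $j$
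and is among the last $j$ letters of $u$. The candidates and the
numbers $|P_c(w)|$ are therefore determined by $u$. Moreover, for
a candidate $c$, the word $P_c(w)$ ends in more than $2j$ letters
of $u$.

Let $c$ be a candidate. Delete from $P_c(w)$, one at a time, all
letters of $v$ which are not among the $2j+1$ largest letters of
$v$. Lemma~\ref{lem:delete} applies to each deletion, so
$\min(\ex(P_c(w)),j+1)$ does not change. The remaining word
depends only on the data in part (a). Thus (a) follows from
Lemma~\ref{lem:depth}.

For part (b), let $c$ satisfy~(\ref{eq:witness}). Then $c<j$, and
$c$ is preceded in $u$ by a larger letter. In particular,
$\des(u) \ge 1$. If $u$ were decreasing, then $P_c(w)$ would have
more than $2j$ right-to-left maxima. This would give
$\ex(P_c(w)) \ge 2j$, contrary to~(\ref{eq:witness}). Hence
$\des(u) \le 3j-2$.
\qed

\section{Applications}
\label{sec:apps}

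This section proves the two theorems stated in the introduction.

\subsection{The diagonals $t=n-j$}
We combine Theorem~\ref{thm:main} with
Proposition~\ref{prop:locality}.

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:diagonal}}.
Let $n \ge 5j+1$ and $n-j \le t \le n-1$. Set $r=3j-1$, $m=n-3j$
and $a=2j+1$, so that $n=m+r+1$. All implied constants below
depend only on $j$.

Write permutations as $w=vu$ with $|u|=3j$. Group them into
classes according to the pair $(u,\tau)$, where $\tau$ is the
subword formed by the $a$ largest letters of $v$. By
Proposition~\ref{prop:locality}~(a), the permutations with
$d(w)>t$ form a union of classes, which we call \emph{bad}.

Let $k(u)$ be the number of letters of $v$ which exceed the first
letter $u_1$ of $u$. Since $\des(w)=\des(vu_1)+\des(u)$,
Lemma~\ref{lem:pattern} shows that the descent polynomial of the
class $(u,\tau)$ has the form
\[ x^{\des(u)} \sum_{|i-k(u)| \le a} c_i\, p_{m,i}(x), \qquad
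   |c_i| \le C_a . \]
Subtracting these polynomials from $A_n(x)$, for all bad classes,
we obtain
\begin{equation} \label{eq:Wg}
W_{n,t}(x) \ = \ A_{m+r+1}(x) \, + \,
\sum_{i=0}^m g_i(x)\, p_{m,i}(x) .
\end{equation}
By Proposition~\ref{prop:locality}~(b), each $g_i(x)$ is a linear
combination of $x,\dots,x^{r-1}$.

Fix $i$ and consider the bad classes which contribute to
$g_i(x)$. Since $k(u)$ differs from $n-u_1$ by less than $3j$,
there are $O(1)$ choices for $u_1$. One of the other $r$ letters
of $u$ is less than $j$, so there are $O(m^{r-1})$ choices for
$u$. Each of them allows $a!$ choices for $\tau$. Thus the
coefficients of $g_i(x)$ are $O(m^{r-1})$, uniformly in $i$
and $t$.

Convex combinations of the polynomials~(\ref{eq:Wg}) have the
same form and satisfy the same bound. Theorem~\ref{thm:main}
applies to all of them once $n$ is large enough in terms of $j$.
\qed

\subsection{The diagonal $t=n-3$}
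Here the coefficients of the $p_{m,k}(x)$ can be chosen to be
explicit quadratic polynomials, and their interlacing can be
checked directly.

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:three}}.
For $n=4$, both sides of~(\ref{eq:three}) equal
$(1+x)(1+5x+x^2)$. Let $n \ge 5$. We first recover West's list
\cite{We90, CDS10} of the permutations with $d(w)>n-3$.

By~(\ref{eq:excess}), a nonempty word has excess zero exactly
when it ends in its largest letter. It has excess one exactly
when it has two right-to-left maxima, say $P=L_1c_1L_2c_2$, and
$L_2$ is empty or contains the largest letter of $L_1L_2$. For
$t=n-3$, Inequality~(\ref{eq:witness}) leaves three
possibilities:
\begin{itemize}
\item[$\bullet$] $c=1$ is the last letter and
$\ex(P_1(w)) \le 1$;
\item[$\bullet$] $c=2$ is the last letter and $\ex(P_2(w))=0$;
\item[$\bullet$] $c=1$ is next to last and $\ex(P_1(w))=0$.
\end{itemize}
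These give the following six disjoint types, where $*$ stands for
a possibly empty word and $z \in \{2,\dots,n-1\}$.

\medskip
\begin{center}
\begin{tabular}{|l|l|} \hline
Type & Descent polynomial \\ \hline
$*\,n\,1$ & $xA_{n-2}$ \\
$*\,n\,z\,1$ & $(n-2)x^2A_{n-3}$ \\
$*\,n*(n-2)*(n-1)\,1$ & $x(A_{n-2}+(x-1)A_{n-3})/2$ \\
$*\,n\,2$ & $xA_{n-2}$ \\
$*\,n\,1\,z$ & $(n-2)xA_{n-3}$ \\
$*\,(n-1)\,1\,n$ & $xA_{n-3}$ \\ \hline
\end{tabular}
\end{center}

\medskip
Only the third polynomial needs comment. Consider the orderings
of $\{2,\dots,n-2,n\}$. Exchanging $n$ and $n-2$ preserves the
number of descents, unless these letters are adjacent. The
orderings in which they are adjacent contribute $xA_{n-3}$ if $n$
comes first, and $A_{n-3}$ otherwise. So the orderings in which
$n$ precedes $n-2$ have descent polynomial
$(A_{n-2}+(x-1)A_{n-3})/2$. Appending $(n-1)\,1$ adds one
descent. Summing the six entries proves~(\ref{eq:three}).

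Now let $m=n-3$. For $0 \le k \le m$, write $a=k+1$ and
$b=n-2-k$. The definition gives
$\lambda^{(2)}_{m,k}(1)=(m+2)(m+3)=n(n-1)$. Together with
Proposition~\ref{prop:lambda}~(b), this yields
\[ 2\lambda^{(2)}_{m,k}(x) \ = \ a(a+1) +
   \big( n(n-1)+2ab \big) x + b(b+1)x^2 . \]
We have $A_{n-2}=\sum_k p_{m,k}$ and
$(1+x)A_{n-3}=p_{m,0}+p_{m,m}$ by~(\ref{eq:prec}).
Hence~(\ref{eq:three}) becomes
$2W_{n,n-3}=\sum_{k=0}^m \mu_k\, p_{m,k}$, where
\[ \mu_k(x) \ = \ \begin{cases}
   2\lambda^{(2)}_{m,k}(x) - 5x, & \text{if $0<k<m$}, \\
   2\lambda^{(2)}_{m,k}(x) - 5x - (2n-3)x, &
   \text{if $k \in \{0,m\}$}.
   \end{cases} \]
By Lemma~\ref{lem:basic}~(c), it suffices to show that
$(\mu_m,\dots,\mu_0)$ is interlacing.

We have $\mu_k(-1)=5-4ab<0$ for $0<k<m$, and
$\mu_k(-1)=10-2n \le 0$ for $k \in \{0,m\}$. So $\mu_k$ belongs
to $\rR$, with roots $\alpha_k \le -1 \le \beta_k<0$. In
particular,
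\begin{equation} \label{eq:beta}
|\beta_k| \ \le \ \min\{1, \alpha_k\beta_k\} \ = \
\min \left\{ 1, \frac{a(a+1)}{b(b+1)} \right\} \ \le \
\frac{a+1}{b} .
\end{equation}

We claim that $\mu_{k+1}(\beta_k) \ge 0$ for $0 \le k<m$. A
direct computation gives
\[ 2\lambda^{(2)}_{m,k+1}(x) - 2\lambda^{(2)}_{m,k}(x) \ = \
   2(1-x)(a+1+bx) . \]
For $k \ge 1$ it follows that
$\mu_{k+1}(\beta_k) \ge 2(1-\beta_k)(a+1+b\beta_k)$, which is
nonnegative by~(\ref{eq:beta}). For $k=0$ we have
$|\beta_0| \le 2/((n-1)(n-2))$, and therefore
\begin{eqnarray*}
\mu_1(\beta_0) & = & 2(1-\beta_0) \big( 2+(n-2)\beta_0 \big)
+ (2n-3)\beta_0 \\
& \ge & 2 \Big( 2-\frac{2}{n-1} \Big) - \frac{2}{n-1}
- \frac{2}{n-2} \ > \ 0 .
\end{eqnarray*}
This proves the claim.

Since $m \ge 2$, at least one of $\mu_k(-1)$, $\mu_{k+1}(-1)$ is
negative, and so $\beta_k>\alpha_{k+1}$. The claim then implies
that $\beta_k \ge \beta_{k+1}$. Finally,
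$x^2\mu_k(1/x)=\mu_{m-k}(x)$, so that $\alpha_k=1/\beta_{m-k}$.
We conclude that
\[ \alpha_m \le \cdots \le \alpha_0 \le -1 \le \beta_m \le
   \cdots \le \beta_0 , \]
which is the required interlacing.
\qed

\begin{example} \rm
For $n=5$ we have $(p_{2,0},p_{2,1},p_{2,2})=(1+x,\,2x,\,x+x^2)$
and
\[ \mu_0 = 2+14x+12x^2, \quad \mu_1 = 6+23x+6x^2, \quad
   \mu_2 = 12+14x+2x^2 . \]
Hence $W_{5,2}(x)=1+20x+49x^2+20x^3+x^4$, in agreement with the
formula of~\cite{JS98}.
\end{example}

\section{Concluding remarks and open problems}
\label{sec:rem}

In the proof of Theorem~\ref{thm:diagonal}, the perturbation is
smaller by a factor of order $m$ than
Theorem~\ref{thm:main} allows. On the other hand, the coefficient
bounds ignore all cancellation between bad classes. Using this
cancellation seems necessary if $j$ is to grow quickly with $n$.

\begin{question}
Is there a constant $c<1$ such that $W_{n,t}(x)$ is real-rooted
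whenever $cn \le t \le n-1$?
\end{question}

Real-rootedness of all convex combinations of a family of
polynomials is usually explained by a natural polynomial which
interlaces each of them. For the family in
Theorem~\ref{thm:diagonal} there is an obvious candidate.

\begin{question}
For which $t$ does $A_{n-1}(x)$ interlace $W_{n,t}(x)$?
\end{question}

\end{document}
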